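\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Stable geodesic nets in closed manifolds:\\ a converse to the Lawson--Simons method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the closed Riemannian manifolds that contain arbitrarily fine stable geodesic nets. The averaging argument of Lawson and Simons, which rules out stable nets in round spheres, is the only obstruction. When it is unavailable, every sufficiently dense finite set is the vertex set of a weighted geodesic net that is stable modulo isometries. As a consequence, every closed manifold with nonpositive Ricci curvature contains arbitrarily fine nets with integer weights that are stable modulo isometries. This includes all compact Calabi--Yau manifolds. We also determine which simply connected compact simple Lie groups contain such nets, and we construct convex hypersurfaces of every dimension on which the vertices of a stable net can be prescribed.
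\end{abstract}

\section{Introduction}

This paper asks which Riemannian manifolds contain stable geodesic nets. Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq2$. A \emph{net} in $M$ is a finite graph with geodesic edges and positive edge weights, such that at each vertex the weighted sum of the outgoing unit tangent vectors is zero. Nets are the critical points of weighted length. A net is \emph{integral} if its weights are integers, in which case it is a stationary geodesic net in the usual sense and defines a stationary integral 1-varifold \cite{AA}.

As in \cite{Cheng1}, stability is meant in the strict sense. A net is \emph{stable} if the second variation of its length is positive in every direction that is not tangent to it. It is \emph{stable modulo isometries} if the same holds apart from the null directions contributed by Killing fields. The two notions agree when the isometry group of $M$ is finite.

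Every closed manifold contains integral nets \cite{NR}, and for generic metrics their union is dense \cite{LiokumovichStaffa}. These results give no information about stability. On the other side, H.\,B.~Lawson and J.~Simons proved that round spheres contain no stable nets, and conjectured the same for simply connected $1/4$-pinched manifolds \cite{LS}; see also \cite{Howard}. H.\,Y.~Cheng showed that positive curvature alone is no obstruction, by constructing convex hypersurfaces with stable bouquets \cite{Cheng1} and stable figure eights \cite{Cheng2}. In those constructions the metric is designed around the net. We know of no earlier criterion that produces a stable net in a \emph{given} simply connected manifold.

To state our criterion we recall the method of Lawson and Simons. For a vector field $X$ and a unit vector $v$, put
\[
q_X(v)=|(\nabla_vX)^\perp|^2-\ip{R(X,v)v,X},
\]
where $\perp$ denotes the component orthogonal to $v$. The integral of $q_X$ along a net is its second variation in the direction $X$. The integral of $\ip{\nabla_vY,v}$ is its first variation in the direction $Y$, which is zero. So if vector fields $X_1,X_2,\dotsc$ and $Y$ satisfy
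\begin{equation}\label{eq:LS}
\sum_\alpha q_{X_\alpha}(v)+\ip{\nabla_vY,v}\leq0\qquad\text{for all unit vectors }v,
\end{equation}
then the second variations of any net in the directions $X_\alpha$ have nonpositive sum. On a round sphere one takes the gradients of the coordinate functions and $Y=0$. We call a weak solution of \eqref{eq:LS} an \emph{averaging scheme} (Definition~\ref{def:scheme}). It is \emph{trivial} if every $X_\alpha$ is a Killing field.

A \emph{branch point} of a net is a vertex where two non-parallel edges meet. A net is \emph{rigid} if every infinitesimal motion of its vertices that preserves all edge lengths comes from a Killing field.

\begin{theorem}[Main result]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every averaging scheme on $M$ is trivial.
\item[(b)] For every $0<r<\frac12\inj M$ there is $\varepsilon>0$ with the following property. If $V\subset M$ is any finite $\varepsilon$-dense set, then the shortest segments joining the pairs of points of $V$ at distance less than $r$ can be weighted so that they form a rigid net that is stable modulo isometries.
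\item[(c)] For every $\varepsilon>0$, $M$ contains an integral net that is stable modulo isometries and whose branch points are $\varepsilon$-dense.
\end{enumerate}
The nets in (c) can be chosen to contain no closed geodesic and, when $n\geq3$, to be supported on embedded graphs.
\end{theorem}

\subsection{Ricci curvature and Einstein manifolds}

Condition (a) can be verified by a Bochner argument. Let $\lambda_1$ be the first nonzero eigenvalue of the Laplacian on functions.

\begin{theorem}\label{thm:ricci}
Conditions (a)--(c) hold in each of the following cases:
\begin{enumerate}
\item $\Ric\leq0$;
\item $\Ric=\rho g$ for a constant $\rho>0$, and $\lambda_1>\frac{2(n+1)}{n-1}\rho$.
\end{enumerate}
The constant in the second case is sharp.
\end{theorem}

If $\Ric\leq0$ and $b_1(M)=0$, then $M$ has no nonzero Killing fields. Hence \emph{every simply connected compact Ricci-flat manifold contains arbitrarily fine stable integral nets}. No perturbation of the metric is needed. P.~Gao and M.\,R.~Douglas conjectured that Calabi--Yau manifolds contain locally minimizing closed geodesics \cite{GD}, and Theorem~\ref{thm:ricci} proves the analogous statement for nets. For stability in our sense the passage to nets is necessary. By an argument of J.-P.~Bourguignon and S.-T.~Yau, a Ricci-flat K3 surface has no closed geodesic with positive definite second variation (see \cite{Lye}). Theorem~\ref{thm:ricci} also applies to a $C^0$-dense set of metrics on every closed manifold of dimension at least 3, by \cite{Lohkamp}.

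The second case gives homogeneous examples with nonnegative or positive sectional curvature.

\begin{corollary}\label{cor:groups}
A simply connected compact simple Lie group with a bi-invariant metric contains a net that is stable modulo isometries if and only if it is $\mathrm{Spin}(m)$ with $m\geq8$, $F_4$, $E_6$, $E_7$ or $E_8$. These groups satisfy (a)--(c), and so does the positively curved Berger space $\mathrm{SO}(5)/\mathrm{SO}(3)$.
\end{corollary}

These statements have counterparts for harmonic maps. R.\,T.~Smith showed that the identity map of an Einstein manifold is weakly stable exactly when $\lambda_1\geq2\rho$ \cite{Smith}. The nonexistence half of Corollary~\ref{cor:groups} is a small refinement of a trace computation of R.~Howard and S.\,W.~Wei \cite{HW} and Y.~Ohnita \cite{Ohnita}.

\subsection{Relation to the problem of capturing convex bodies}

A stable net on a convex hypersurface can be pictured as a web of string that cannot be slid off \cite{Cheng1}. The bouquets of \cite{Cheng1,Cheng2} have a single, carefully placed vertex. Some convex bodies can be captured by nets whose vertices are placed at will, provided that they are dense enough.

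\begin{theorem}\label{thm:convex}
Suppose that $M$ has positive sectional curvature and finite isometry group. Then (a)--(c) hold if and only if $M$ contains one net that is stable and rigid.

For every $n\geq2$ there is a convex hypersurface of $\R^{n+1}$ with positive sectional curvature and finite isometry group that satisfies (a)--(c). So does every metric sufficiently close to its metric in the $C^\infty$ topology.
\end{theorem}

\subsection{Method and scope}

We fix the vertices and treat the weights as the unknowns. Stationarity is then a linear condition and stability is a convex one. If no suitable weights exist, a separating hyperplane gives a discrete solution of \eqref{eq:LS}. This duality is familiar from the theory of tensegrity frameworks in Euclidean space \cite{RW,CW,ConnellyGortler}. The main work is to show that, as the vertices become dense, the discrete solutions converge to an averaging scheme, and that they do not vanish in the limit.

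Our integral nets have multiplicities and vertices of high degree. As in \cite{Cheng1}, variations are not allowed to split vertices. We do not characterize the manifolds that contain some stable net, possibly sparse and not rigid, and we do not settle the Lawson--Simons conjecture for nets.

\subsection{Organizational structure}

Section~\ref{sec:defs} contains the definitions. Section~\ref{sec:props} gives basic properties of stable nets and a test for condition (a). Section~\ref{sec:construct} constructs the nets and proves Theorems~\ref{thm:main} and \ref{thm:ricci}. Theorem~\ref{thm:convex} is proved in Section~\ref{sec:convex}, and Corollary~\ref{cor:groups} in Appendix~\ref{sec:homog}.

\section{Definitions for Geodesic Nets}\label{sec:defs}

Let $\cK$ be the finite-dimensional space of Killing fields on $M$. The unit tangent bundle $SM$ carries the Liouville measure, normalized so that each fibre has mass one. This measure is invariant under the geodesic flow $\varphi_s$.

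\subsection{Variations and stability}

Let $\gamma:[0,\ell]\to M$ be a unit-speed geodesic and let $W$ be a continuous, piecewise smooth vector field along it. Put
\[
\delta_\gamma(W)=\ip{W,\gamma'}\Big|_0^\ell,\qquad
I_\gamma(W)=\int_0^\ell|\nabla_{\gamma'}W^\perp|^2-\ip{R(W^\perp,\gamma')\gamma',W^\perp}\,ds.
\]
Call $\gamma$ \emph{disconjugate} if $I_\gamma$ is positive definite on the normal fields that vanish at both ends. Equivalently, no point of $\gamma$ is conjugate to $\gamma(0)$. In this case let $H_\gamma(W)$ be the minimum of $I_\gamma$ over all fields with the same end values as $W$. The minimum is attained exactly by the fields whose normal part is a Jacobi field. Both $\delta_\gamma$ and $H_\gamma$ depend only on the two end values.

A disconjugate segment moves smoothly with its endpoints, and $\delta_\gamma$ and $H_\gamma$ are the differential and the Hessian of its length. When $0<d(x,y)<\inj M$, we write $\delta_{xy}$ and $H_{xy}$ for the forms of the shortest segment from $x$ to $y$.

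Let $G$ be a net with vertex set $V$, edge set $E$ and weights $w_e$. Put $\cX(V)=\bigoplus_{x\in V}T_xM$. The balancing condition at the vertices says that $\sum_ew_e\delta_e=0$ on $\cX(V)$. The second variation of weighted length in the direction of a field $W$ along $G$ is
\[
Q_G(W)=\sum_{e\in E}w_eI_e(W).
\]
We say that $G$ is \emph{stable} if $Q_G\geq0$, with equality only when $W^\perp=0$ on every edge. It is \emph{stable modulo isometries} if $Q_G\geq0$, with equality only when some $Z\in\cK$ satisfies $(W-Z)^\perp=0$ on every edge. The last condition forces $W=Z$ at every branch point. Finally, $G$ is \emph{rigid} if the common kernel of the $\delta_e$ in $\cX(V)$ is $\cK|_V$.

If all edges are disconjugate, the weighted length is a smooth function $L_w$ of the positions of the vertices, defined on an open subset of $M^V$. The net is a critical point of $L_w$, with Hessian
\[
H_G=\sum_{e\in E}w_eH_e.
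\]

\subsection{Averaging schemes}

\begin{definition}\label{def:scheme}
An \emph{averaging scheme} consists of continuous vector fields $X_1,X_2,\dotsc$ for which $\sum_\alpha|X_\alpha|^2$ converges uniformly, and a bounded measurable vector field $Y$ defined at every point, such that for some $0<r<\inj M$,
\begin{equation}\label{eq:scheme}
\sum_\alpha H_{xy}(X_\alpha)+\delta_{xy}(Y)\leq0\qquad\text{whenever }0<d(x,y)<r.
\end{equation}
It is \emph{trivial} if $X_\alpha\in\cK$ for all $\alpha$.
\end{definition}

Since $H_\gamma\leq I_\gamma$, any finite family of smooth fields satisfying \eqref{eq:LS} is an averaging scheme. A Killing field $Z$ gives the trivial scheme $X_1=Z$, $Y=\nabla_ZZ$, because its flow preserves distances. We regard $X=(X_\alpha)$ as a continuous section of $TM\otimes\ell^2$, with pointwise norm $\|X\|^2=\sum_\alpha|X_\alpha|^2$.

\section{Properties of Stable Nets and Averaging Schemes}\label{sec:props}

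\subsection{Stability is decided at the vertices}

\begin{lemma}\label{lem:vertices}
Let $G$ be a net with disconjugate edges. Suppose that the restriction $\cK\to\cX(V)$ is injective, and that $H_G$ is positive semidefinite with kernel $\cK|_V$. Then $G$ is stable modulo isometries. For all weights $w'$ close to $w$ there is a net near $G$ with weights $w'$ that satisfies the same hypotheses.
\end{lemma}

\begin{proof}
We have $Q_G(W)\geq H_G(W|_V)\geq0$. If $Q_G(W)=0$, then $W|_V=Z|_V$ for some $Z\in\cK$, and $W^\perp$ is a Jacobi field on each edge. So is $Z^\perp$, with the same end values, and hence $W^\perp=Z^\perp$.

Let $\Sigma\subset M^V$ be a small submanifold through the given configuration whose tangent space is complementary to $\cK|_V$. Then $L_w|_\Sigma$ has a nondegenerate minimum there. By the implicit function theorem, $L_{w'}|_\Sigma$ has a nondegenerate minimum at a nearby configuration $V'$, and $T_{V'}\Sigma$ is still complementary to $\cK|_{V'}$. As $L_{w'}$ is invariant under isometries, $V'$ is a critical point of $L_{w'}$, and $\cK|_{V'}$ lies in the kernel of its Hessian.
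\end{proof}

The first part of the proof still applies if an edge of integer weight $m$ is treated as $m$ edges that vary independently. So when $\cK=0$, the integral nets that we construct are stable in the sense of \cite{Cheng1}.

\begin{lemma}\label{lem:obstruct}
Let $(X,Y)$ be an averaging scheme.
\begin{enumerate}
\item Every disconjugate segment $\gamma$ satisfies $\sum_\alpha H_\gamma(X_\alpha)+\delta_\gamma(Y)\leq0$.
\item If $G$ is stable modulo isometries, then each $X_\alpha$ agrees with some Killing field on the set of branch points of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\gamma$ into pieces shorter than $r$. The form $\delta$ is additive over the pieces, and $H$ is subadditive because it is defined as a minimum. This proves (1).

Cut the edges of $G$ in the same way. Let $W_\alpha$ be the field along $G$ that equals $X_\alpha$ at the ends of the pieces and is a Jacobi field on each piece. Sum \eqref{eq:scheme} over the pieces, with their weights. The terms involving $Y$ cancel, so $\sum_\alpha Q_G(W_\alpha)\leq0$. Stability now gives $Q_G(W_\alpha)=0$ for each $\alpha$, which implies (2).
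\end{proof}

\subsection{Testing a scheme against the Liouville measure}

We need a lower bound for $H_{xy}$. Fix $r<\inj M$, and let $y=\exp_x(sv)$ with $|v|=1$ and $0<s\leq r$. For a vector field $W$, let $\xi=W(x)^\perp$, and let $\eta$ be the parallel transport of $W(y)^\perp$ back to $x$. Then
\begin{equation}\label{eq:Hbound}
H_{xy}(W)\geq\frac{|\eta-\xi|^2}{s}-s\ip{R(\xi,v)v,\xi}-Cs(|\xi|+|\eta|)|\eta-\xi|-Cs^2(|\xi|^2+|\eta|^2),
\end{equation}
where $C$ depends only on $M$ and $r$. Indeed, let $J$ be the normal Jacobi field with these end values. The Cauchy--Schwarz inequality gives $\int|J'|^2\geq|\eta-\xi|^2/s$. In a parallel frame, $J$ differs from the linear interpolation of $\xi$ and $\eta$ by $O(s^2(|\xi|+|\eta|))$, and the curvature tensor varies by $O(s)$. This gives the remaining terms.

Write $\Def W$ for the symmetric part of $\nabla W$, so that $\cK=\ker\Def$.

\begin{proposition}\label{prop:korn}
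Suppose that every vector field $W\notin\cK$ of Sobolev class $H^1$ satisfies
\begin{equation}\label{eq:korn}
2(n+1)\int_M|\Def W|^2>(n+3)\int_M(\dv W)^2.
\end{equation}
Then every averaging scheme on $M$ is trivial.
\end{proposition}

\begin{proof}
Let $(X,Y)$ be a scheme. Let $N\to SM$ be the bundle with fibre $v^\perp$ over $v$. Parallel transport along the geodesic flow defines a strongly continuous group of isometries $U_s$ of $L^2(N)$, and each $X_\alpha^\perp$ is a section of $N$.

Apply \eqref{eq:scheme} to $x$ and $\exp_x(sv)$, divide by $s$, and integrate over $v\in SM$. The term involving $Y$ integrates to zero, by invariance of the measure. By \eqref{eq:Hbound} and the uniform continuity of $X$,
\[
\sum_\alpha\Big\|\frac{U_sX_\alpha^\perp-X_\alpha^\perp}{s}\Big\|_{L^2}^2\leq\sum_\alpha\int_{SM}\ip{R(X_\alpha,v)v,X_\alpha}+o(1)\qquad\text{as }s\to0.
\]
Thus the difference quotients are bounded in $L^2$, and they converge weakly to the distributional derivatives $(\nabla_vX_\alpha)^\perp$.

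For an endomorphism $B$ of $T_xM$, the function $v\mapsto(Bv)^\perp$ determines the trace-free part of $B$. Hence the trace-free part of $\nabla X_\alpha$ is in $L^2$. The operator sending $W$ to the trace-free part of $\nabla W$ has injective symbol for $n\geq2$, so $X_\alpha\in H^1$. By lower semicontinuity of the norm,
\begin{equation}\label{eq:sumQ}
\sum_\alpha\int_{SM}q_{X_\alpha}\leq0.
\end{equation}

Now let $W\in H^1$ and $B=\nabla W$. The averages of $|Bv|^2$, $\ip{Bv,v}^2$ and $\ip{R(W,v)v,W}$ over a fibre of $SM$ are
\[
\frac{|B|^2}{n},\qquad\frac{(\dv W)^2+2|\Def W|^2}{n(n+2)},\qquad\frac{\Ric(W,W)}{n}.
\]
We also have $|B|^2+\tr B^2=2|\Def W|^2$ and the Bochner--Yano identity
\begin{equation}\label{eq:yano}
\int_M\tr B^2=\int_M(\dv W)^2-\Ric(W,W).
\end{equation}
Combining these formulas gives
\begin{equation}\label{eq:liouville}
n(n+2)\int_{SM}q_W=\int_M2(n+1)|\Def W|^2-(n+3)(\dv W)^2.
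\end{equation}
By \eqref{eq:korn}, this is nonnegative and vanishes only for $W\in\cK$. So \eqref{eq:sumQ} forces $X_\alpha\in\cK$ for every $\alpha$.
\end{proof}

\section{Constructing Stable Geodesic Nets}\label{sec:construct}

Fix $0<r<\frac12\inj M$. For a finite $\varepsilon$-dense set $V\subset M$, let $E(V)$ be the set of pairs of distinct points of $V$ at distance less than $r$.

We first remove the Killing fields from $\cX(V)$. Choose a measurable nearest-point map $\pi:M\to V$. Extend each $W\in\cX(V)$ to a field $\overline W$ on $M$, by transporting $W(\pi(x))$ to $x$ along the shortest segment. Put
\[
\cX_0(V)=\Big\{W\in\cX(V):\int_M\ip{\overline W,Z}=0\text{ for all }Z\in\cK\Big\}.
\]
For $Z\in\cK$, the extension of $Z|_V$ differs from $Z$ by $O(\varepsilon\|Z\|_{L^2})$. So for small $\varepsilon$ the restriction $\cK\to\cX(V)$ is injective, and
\begin{equation}\label{eq:split}
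\cX(V)=\cK|_V\oplus\cX_0(V).
\end{equation}

\subsection{Discrete schemes converge to averaging schemes}

\begin{proposition}\label{prop:compact}
Suppose that every averaging scheme on $M$ is trivial. Then there is $\varepsilon>0$ such that the following holds for every finite $\varepsilon$-dense set $V$. If $X_1,\dotsc,X_m,Y\in\cX_0(V)$ satisfy
\begin{equation}\label{eq:discrete}
\sum_\alpha H_e(X_\alpha)+\delta_e(Y)\leq0\qquad\text{for all }e\in E(V),
\end{equation}
then $X_1=\dotsb=X_m=Y=0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\varepsilon_k$-dense sets $V_k$, with $\varepsilon_k\to0$, that carry nonzero solutions $(X^k,Y^k)$ of \eqref{eq:discrete}. We use the same letters for their extensions to $M$. The inequality is preserved by $(X,Y)\mapsto(tX,t^2Y)$, so we may assume that
\begin{equation}\label{eq:normal}
\max\Big\{\sup_M\|X^k\|^2,\ \sup_M|Y^k|\Big\}=1.
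\end{equation}
The coefficients of $H_{xy}$ and $\delta_{xy}$ are continuous away from the diagonal. Hence, for each fixed $a>0$,
\begin{equation}\label{eq:approx}
\sum_\alpha H_{xy}(X^k_\alpha)+\delta_{xy}(Y^k)\leq o(1)\quad\text{as }k\to\infty,\text{ uniformly for }a\leq d(x,y)\leq r-a.
\end{equation}
We will show that both suprema in \eqref{eq:normal} tend to zero along a subsequence.

\medskip\noindent\emph{Step 1: the fields $X^k$ are asymptotically equicontinuous.}
Fix a small $t>0$. Since $|\delta_{xy}(Y^k)|\leq2$, inequalities \eqref{eq:Hbound} and \eqref{eq:approx} show that, for large $k$,
\begin{equation}\label{eq:perp}
\big\|(PX^k(z)-X^k(y))^\perp\big\|^2\leq Ct\qquad\text{whenever }t/2\leq d(y,z)\leq2t.
\end{equation}
Here $P$ and $\perp$ denote parallel transport along, and the component normal to, the segment joining $z$ and $y$. The constant $C$ does not depend on $t$ or $k$.

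Let $d(x,y)\leq t^2$, and work in normal coordinates at $x$. For a unit vector $u$, put $z=\exp_x(tu)$. The segments from $x$ to $z$ and from $y$ to $z$ have direction $u+O(t)$, and parallel transport along them is the identity up to $O(t)$. By \eqref{eq:normal} and \eqref{eq:perp}, the projections of $X^k(z)-X^k(x)$ and $X^k(z)-X^k(y)$ to $u^\perp$ have norm $O(\sqrt t)$. The same is therefore true of $X^k(x)-X^k(y)$. Using two orthogonal choices of $u$, we obtain
\begin{equation}\label{eq:equi}
\|X^k(x)-X^k(y)\|\leq C\sqrt t\qquad\text{for }d(x,y)\leq t^2\text{ and }k\geq k(t).
\end{equation}

\medskip\noindent\emph{Step 2: passing to the limit.}
The number of fields $X^k_\alpha$ may grow with $k$, so we consider the kernels
\[
K_k(x,y)=\sum_\alpha X^k_\alpha(x)\otimes X^k_\alpha(y).
\]
By \eqref{eq:normal}, \eqref{eq:equi} and the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a continuous positive semidefinite kernel $K$. Embed $TM$ in a trivial bundle and apply Mercer's theorem. It gives continuous vector fields $X_\alpha$ with $K(x,y)=\sum_\alpha X_\alpha(x)\otimes X_\alpha(y)$, the sum converging uniformly. For $Z\in\cK$,
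\[
\sum_\alpha\Big(\int_M\ip{X_\alpha,Z}\Big)^2=\lim_k\iint\ip{K_k(x,y),Z(x)\otimes Z(y)}=0.
\]
So each $X_\alpha$ is $L^2$-orthogonal to $\cK$.

Pass to a further subsequence along which $Y^k$ converges weakly-$*$ in $L^\infty$ to a field $Y$. This field is also orthogonal to $\cK$. The sum $\sum_\alpha H_{xy}(X^k_\alpha)$ is a linear function of $K_k(x,x)$, $K_k(x,y)$ and $K_k(y,y)$. It therefore converges locally uniformly on $\{0<d(x,y)<r\}$ to the continuous function $\sum_\alpha H_{xy}(X_\alpha)$. Testing \eqref{eq:approx} against nonnegative functions of $(x,y)$ shows that \eqref{eq:scheme} holds for almost every pair.

By averaging over small balls, \eqref{eq:scheme} then holds whenever $x$ and $y$ are Lebesgue points of $Y$. At any other point $x$, redefine $Y(x)$ as the limit of $Y(x_j)$ along some sequence of Lebesgue points $x_j\to x$ for which this limit exists. By continuity of the coefficients, \eqref{eq:scheme} now holds for all pairs.

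Thus $(X,Y)$ is an averaging scheme. By hypothesis each $X_\alpha$ lies in $\cK$, so $X_\alpha=0$. Hence $K=0$, and $\sup_M\|X^k\|\to0$.

\medskip\noindent\emph{Step 3: the fields $Y^k$ tend to zero uniformly.}
We now have $\delta_{xy}(Y)\leq0$ for $0<d(x,y)<r$. In other words, the function $f(v)=\ip{Y,v}$ on $SM$ satisfies $f\circ\varphi_s\leq f$ for $0<s<r$. Both sides have the same integral, so they agree almost everywhere. Therefore $\Def Y=0$ in the sense of distributions. Since $\Def$ has injective symbol, $Y$ is almost everywhere equal to a smooth Killing field. Being orthogonal to $\cK$, it vanishes almost everywhere.

Fix a smooth function $\chi\geq0$, not identically zero, with support in $[r/3,2r/3]$. Let $u,v$ be unit vectors at $x$, and let $\gamma_v(s)=\exp_x(sv)$. By \eqref{eq:approx} and Step 2,
\[
\ip{Y^k(x),v}\geq\ip{Y^k(\gamma_v(s)),\gamma_v'(s)}-o(1)
\]
uniformly for $s$ in the support of $\chi$. Multiply by $(1+\ip{u,v})\chi(s)\geq0$ and integrate over $v$ and $s$. The result has the form
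\[
c\ip{Y^k(x),u}\geq\int_M\ip{Y^k,F_u}-o(1),
\]
where $c>0$ is a constant and the vector field $F_u$ depends continuously on $u\in SM$. The fields $F_u$ form a compact subset of $L^1$, and weak-$*$ convergence of a bounded sequence is uniform on such subsets. So the right-hand side tends to zero uniformly in $u$. Applying this to both $u$ and $-u$ gives $\sup_M|Y^k|\to0$. This contradicts \eqref{eq:normal}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Let $V$ be dense enough for \eqref{eq:split} and Proposition~\ref{prop:compact} to apply, and write $\cX_0=\cX_0(V)$. In the finite-dimensional space $\Sym^2(\cX_0^*)\oplus\cX_0^*$, consider the convex cones
\[
\mathcal C=\Big\{\sum_{e\in E(V)}w_e(H_e,\delta_e)|_{\cX_0}:w_e>0\Big\},\qquad
\mathcal P=\{(A,0):A\text{ positive definite}\}.
\]
Suppose that they are disjoint. Then some nonzero linear functional $(S,Y)\in\Sym^2(\cX_0)\oplus\cX_0$ is nonnegative on $\mathcal P$ and nonpositive on $\mathcal C$. The first property says that $S$ is positive semidefinite, so $S=\sum_\alpha X_\alpha\otimes X_\alpha$ with $X_\alpha\in\cX_0$. The second then gives \eqref{eq:discrete}. This contradicts Proposition~\ref{prop:compact}.

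Hence there are weights $w_e>0$ such that, on $\cX_0$, the form $\sum w_e\delta_e$ vanishes and $\sum w_eH_e$ is positive definite. Each $\delta_e$ vanishes on $\cK|_V$. By \eqref{eq:split}, the weights therefore define a net $G$. Since $L_w$ is invariant under isometries, $\cK|_V$ lies in the kernel of $H_G$. So $H_G$ is positive semidefinite with kernel exactly $\cK|_V$, and $G$ is stable modulo isometries by Lemma~\ref{lem:vertices}. Proposition~\ref{prop:compact} with $X=0$ shows that $G$ is rigid.

\medskip
(b)$\Rightarrow$(c). Choose a finite set $V$, as dense as we like, such that no three of its points lie on a geodesic segment of length at most $2r$. If $n\geq3$, require also that any two segments of length at most $r$ with four distinct endpoints in $V$ are disjoint. These conditions hold on an open dense set of configurations.

Let $G$ be the net given by (b). Every vertex is a branch point. Extending elements of $\cX(V)$ by Jacobi fields, we see that $H_G$ is positive semidefinite with kernel $\cK|_V$. By Lemma~\ref{lem:vertices} we can make the weights rational, moving the vertices so little that the conditions on $V$ persist. Clearing denominators gives an integral net that is stable modulo isometries. It is supported on an embedded graph if $n\geq3$.

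Any closed geodesic in its image would be a union of edges. Two consecutive or overlapping edges along it would put three vertices on a geodesic segment of length at most $2r$. So there is no such closed geodesic.

\medskip
(c)$\Rightarrow$(a). Let $(X,Y)$ be a scheme and fix $\alpha$. By Lemma~\ref{lem:obstruct}, for every $k$ there is $Z_k\in\cK$ that agrees with $X_\alpha$ on a $\frac1k$-dense set. Since $\cK$ is finite-dimensional, the $Z_k$ are bounded and a subsequence converges to some $Z\in\cK$. By continuity, $X_\alpha=Z$.
\end{proof}

\subsection{Applications to Ricci curvature}

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
By Proposition~\ref{prop:korn} it suffices to check \eqref{eq:korn}.

Suppose that $\Ric\leq0$. We have $|\Def W|^2\geq\tr\big((\nabla W)^2\big)$ pointwise, so \eqref{eq:yano} gives $\int|\Def W|^2\geq\int(\dv W)^2$. The left side of \eqref{eq:korn} thus exceeds the right side by at least $(n-1)\int|\Def W|^2$. This is positive for $W\notin\cK$.

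Suppose next that $\Ric=\rho g$ with $\rho>0$. Write $W=\nabla f+W_0$ with $\dv W_0=0$. Polarizing \eqref{eq:yano} shows that $\nabla^2f$ and $\Def W_0$ are $L^2$-orthogonal. Applying \eqref{eq:yano} to $\nabla f$, we find
\[
\int|\Def W|^2=\int(\Delta f)^2-\rho|\nabla f|^2+|\Def W_0|^2\geq\Big(1-\frac\rho{\lambda_1}\Big)\int(\dv W)^2+\int|\Def W_0|^2.
\]
So \eqref{eq:korn} holds when $2(n+1)(1-\rho/\lambda_1)>n+3$, which is the stated hypothesis.

For sharpness, consider the round $\R P^n$. Here $\rho=n-1$ and $\lambda_1=2(n+1)$, so $\lambda_1=\frac{2(n+1)}{n-1}\rho$. Let the $X_\alpha$ be the gradients of an orthonormal basis of the first eigenspace. The function $\sum_\alpha q_{X_\alpha}$ is constant, because the isometry group acts transitively on $SM$. Its integral is zero by \eqref{eq:liouville} and the computation above. Hence $(X,0)$ is a nontrivial scheme.
\end{proof}

\section{Stable Nets in Convex Hypersurfaces}\label{sec:convex}

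Call a net \emph{firm} if its edges are disconjugate, $H_G$ is positive definite, and the map $(\delta_e)_{e\in E}:\cX(V)\to\R^E$ is injective. By the implicit function theorem, a firm net persists, with the same weights, under small smooth changes of the metric.

When $\cK=0$, a net is firm if and only if it is stable and rigid. One direction follows from Lemma~\ref{lem:vertices}. For the other, stability makes the edges disconjugate, and rigidity makes the edges at each vertex span the tangent space. Every vertex is then a branch point, so $H_G$ is positive definite.

\subsection{One firm net is enough in positive curvature}

\begin{proposition}\label{prop:spread}
Suppose that $M$ has positive sectional curvature and contains a firm net $G$. Then every averaging scheme $(X,Y)$ on $M$ has $X=0$. In particular $\cK=0$.
\end{proposition}

\begin{proof}
Let $U$ be the interior of the set where $X$ and $Y$ both vanish.

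\emph{The vertices of $G$ lie in $U$.} Sum the inequalities of Lemma~\ref{lem:obstruct}(1) over the edges, with their weights. This gives $\sum_\alpha H_G(X_\alpha)\leq0$, so $X=0$ on $V$. Then $\delta_e(Y)\leq0$ for every edge, while $\sum w_e\delta_e(Y)=0$. Hence all $\delta_e(Y)$ vanish, and $Y=0$ on $V$. The map $w\mapsto\sum w_e\delta_e\in\cX(V)^*$ is surjective, being the transpose of an injective map. So after any small displacement of the vertices, a small change of the weights gives a firm net again. The same argument shows that $X$ and $Y$ vanish at the displaced vertices.

\emph{A disconjugate segment $\gamma$ with endpoints in $U$ lies in $U$.} Cut $\gamma$ at an interior point $x$ into $\gamma_1$ and $\gamma_2$, and let $v$ be its direction at $x$. Lemma~\ref{lem:obstruct}(1) gives
\[
\sum_\alpha H_{\gamma_1}(X_\alpha)+\ip{Y(x),v}\leq0,\qquad\sum_\alpha H_{\gamma_2}(X_\alpha)-\ip{Y(x),v}\leq0.
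\]
Each $H_{\gamma_1}(X_\alpha)+H_{\gamma_2}(X_\alpha)$ is the value of $I_\gamma$ on a field that vanishes at both ends and equals $X_\alpha(x)$ at $x$. Adding the two inequalities therefore shows that every $X_\alpha(x)$ is parallel to $v$. The $H$ terms then vanish, and so $\ip{Y(x),v}=0$. All segments near $\gamma$ are also disconjugate with endpoints in $U$. So these conclusions hold for all $(x',v')$ near $(x,v)$, which forces $x\in U$.

It follows that $G\subset U$. It also follows that $\overline U$ contains the shortest segment between any two of its points at distance less than $\inj M$. Let $G_0$ be a component of $G$, and let $C$ be the component of $\overline U$ containing it. Then $C$ is closed, connected and locally convex, and $G_0$ lies in its interior.

Suppose that $C\neq M$, and let $f=d(\cdot,\partial C)$ on $C$. We use a theorem of J.~Cheeger and D.~Gromoll \cite[Theorem~1.10]{CG}: in nonnegative curvature $f$ is concave along geodesics in $C$, and a segment on which $f$ is a positive constant is a side of a flat totally geodesic rectangle. As the curvature is positive, $f$ is not constant on any edge of $G_0$. By concavity, its minimum on $G_0$ is attained at a vertex $p$.

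Let $\nu$ be the initial direction of a shortest path from $p$ to $\partial C$, and let $u_e$ be the outgoing edge directions at $p$. The one-sided derivative of $f$ in the direction $u_e$ is at most $-\ip{u_e,\nu}$. Since $\sum w_eu_e=0$, it is nonpositive for some edge. By concavity and minimality $f$ is constant on that edge, a contradiction. Hence $\overline U=M$, and $X=0$ by continuity.
\end{proof}

\subsection{A firm net in the double of a cube}

We follow the plan of \cite{Cheng1}, which is to find a net in the flat part of the double of a polytope and then smooth the double. Here the net is supplied by Theorem~\ref{thm:ricci}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The first assertion follows from Proposition~\ref{prop:spread} and Theorem~\ref{thm:main}. For the second, it suffices to find a positively curved convex hypersurface that contains a firm net.

Let $T=\R^n/(2\Z)^n$, and let $\Gamma$ be the group that changes the signs of an even number of coordinates. The quotient $D=T/\Gamma$ is the double of the cube $[0,1]^n$. The action is free outside the set $S$ of points with at least two integer coordinates. This set has codimension 2, and $D^\circ=(T\setminus S)/\Gamma$ is a flat manifold.

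Let $O$ be the orbit of $o=(\frac12,\dotsc,\frac12)$, and take $r=\frac14$. Distinct points of $O$ are more than $r$ apart. Add generic points to $O$ to obtain a sufficiently dense set $V$ for which no edge of $E(V)$ meets $S$. By Theorem~\ref{thm:ricci}, $V$ carries a net $G$ as in (b). The kernel of $H_G$ and the common kernel of the $\delta_e$ both consist of the constant vector fields.

Project $G$ to $D^\circ$, merging the points of $O$ into one vertex. The result is a net with disconjugate edges. Its vertex motions correspond to the $W\in\cX(V)$ that satisfy $W(\sigma o)=\sigma W(o)$ for all $\sigma\in\Gamma$. No nonzero constant field does so, because $\Gamma$ fixes no nonzero vector. The projected net is therefore firm.

Let $\phi:\R\to[0,\infty)$ be smooth, even and convex, with zero set $[-1,1]$. For $h>0$, consider the smooth convex hypersurface
\[
M_h=\Big\{(x,z)\in\R^n\times\R:\sum_i\phi(x_i)+z^2=h^2\Big\}.
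\]
The part of $M_h$ where at most one coordinate satisfies $|x_i|\geq1$ consists of two copies of $(-1,1)^n$ joined by $2n$ strips. Each strip is the product of $(-1,1)^{n-1}$ with a plane arc, whose length $\ell$ tends to zero with $h$. This part is isometric to the double of a cube of side $2+\ell$, with the points within $\ell/2$ of two adjacent facets removed. So for small $h$, a rescaled copy of $M_h$ contains an isometric copy of a neighbourhood of our net.

Finally, add $\tau(|x|^2+z^2)$ to the defining function, with $\tau>0$ small. The new function has positive definite Hessian, so its level set is a convex hypersurface with positive sectional curvature. It converges smoothly to $M_h$ as $\tau\to0$, so it contains a firm net.
\end{proof}

\appendix

\section{Homogeneous Examples}\label{sec:homog}

Let $M$ be a compact homogeneous space with irreducible isotropy representation. Every invariant symmetric 2-tensor is a multiple of $g$, and in particular $\Ric=\rho g$. Take an $L^2$-orthonormal basis $f_\alpha$ of the first eigenspace, and rescale it so that $\sum df_\alpha^2=g$. Put $X_\alpha=\nabla f_\alpha$.

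\begin{lemma}\label{lem:trace}
Every unit vector $v$ satisfies $\sum_\alpha q_{X_\alpha}(v)\leq\frac{n-1}{n}\lambda_1-2\rho$. Equality requires $\nabla^2f_\alpha(v,v)=-\frac{\lambda_1}{n}f_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Invariance and the Bochner formula give
\[
\sum f_\alpha^2=\frac n{\lambda_1},\qquad\sum|\nabla_vX_\alpha|^2=\lambda_1-\rho,\qquad\sum\ip{R(X_\alpha,v)v,X_\alpha}=\rho.
\]
Differentiating the first identity twice gives $\sum f_\alpha\nabla^2f_\alpha(v,v)=-1$. The Cauchy--Schwarz inequality then gives $\sum\ip{\nabla_vX_\alpha,v}^2\geq\lambda_1/n$, with the stated case of equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
For the metric given by the negative of the Killing form, $\rho=\frac14$ and $\lambda_1$ is the least Casimir eigenvalue of a nontrivial irreducible representation. The resulting ratios are as follows (see also \cite{CaoHe}).
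\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
&\mathrm{SU}(m)&\mathrm{Sp}(m)&G_2&\mathrm{Spin}(7)&\mathrm{Spin}(m),\ m\geq8&F_4&E_6&E_7&E_8\\\hline
\lambda_1/\rho&2-\frac2{m^2}&2-\frac1{m+1}&2&\frac{21}{10}&2+\frac2{m-2}&\frac83&\frac{26}9&\frac{19}6&4
\end{array}
\]
In the last five columns the ratio exceeds $2+\frac4{n-1}$, so Theorem~\ref{thm:ricci} applies. In the first three it is less than $\frac{2n}{n-1}$. There Lemma~\ref{lem:trace} gives $\sum_\alpha Q_G(X_\alpha)<0$ for every net $G$, so no net is stable modulo isometries.

For $\mathrm{Spin}(7)$ we have $n=21$, and the ratio equals $\frac{2n}{n-1}$. The $f_\alpha$ span the matrix coefficients of the spin representation $\varrho$. Suppose that $G$ is stable modulo isometries. Then $Q_G(X_\alpha)=0$ for all $\alpha$, and equality holds in Lemma~\ref{lem:trace} along each edge $g\exp(sv)$. Equality means that $d\varrho(v)^2$ is scalar. If $v$ has rotation angles $a_1,a_2,a_3$, then the numbers $\frac12(\pm a_1\pm a_2\pm a_3)$ all have the same absolute value. So only one angle, say $a$, is nonzero.

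In the left trivialization, each $X_\alpha$ therefore oscillates along the edge with the single frequency $a/2$. A Killing field is the sum of a left-invariant and a right-invariant field, so it has only the frequencies $0$ and $a$. Since $X_\alpha^\perp$ is the normal part of a Killing field along the edge, it must vanish there. This is impossible, because the $X_\alpha$ span every tangent space.

The Berger space $\mathrm{SO}(5)/\mathrm{SO}(3)$ has dimension 7. For the metric induced by the Killing form it is Einstein with $\rho=\frac9{20}$ \cite{WZ}. The three least nonzero Casimir eigenvalues of $\mathrm{SO}(5)$ are $\frac23$, $1$ and $\frac53$. The first two belong to $\R^5$ and $\mathfrak{so}(5)$. Under $\mathrm{SO}(3)$ the former is irreducible and the latter splits into irreducible summands of dimensions 3 and 7, so neither has a nonzero fixed vector. Hence $\lambda_1\geq\frac53>\frac65=\frac{2(n+1)}{n-1}\rho$, and Theorem~\ref{thm:ricci} applies.
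\end{proof}

\end{document}
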